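# Energy localization on q-tori: the exact profile and its breakdown in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Christodoulidi, Efthymiopoulos and Bountis proposed that the first $s$ normal modes of the Fermi–Pasta–Ulam $\beta$-chain continue to invariant "q-tori" with an exponential energy profile. At fixed $s/N$, this profile would depend on the specific energy but not on the number $N$ of particles. We determine when this law holds.

For $N+1$ prime or a power of two, we construct the tori at small energy and identify the leading term of every mode energy. For modes $q\ll N^{2/3}$ we obtain this term in closed form, with relative error $O(q^3/N^2)$, uniformly in $s$ and in the perturbative order. For $1\ll s\ll N^{2/3}$ it has the proposed scaling, with an explicit shape function. For $s\gg N^{2/3}$ it exceeds the law by a factor at least of order $s^3/N^2$. Finally, without any series expansion, we prove that no invariant measure close to the linear torus obeys the law in the thermodynamic limit.

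## I. Introduction

Flach, Ivanchenko and Kanakov [1] related the energy localization seen by Fermi, Pasta and Ulam (FPU) [2] to q-breathers, the periodic orbits that continue a single normal mode. Numerical trajectories, however, often share their energy among a packet of low modes whose width is proportional to $N$ [3]. To describe such packets, Christodoulidi, Efthymiopoulos and Bountis [4] introduced q-tori, which continue the linear motion of the modes $1,\dots,s$. From formal Poincaré–Lindstedt series and order-of-magnitude estimates, they obtained the time-averaged mode energies

$$\bar E_q\sim\frac{\varepsilon}{M}\left(\frac{C_0\beta\varepsilon}{\pi^2M^2}\right)^{2k},\qquad (2k-1)s<q\le(2k+1)s. \tag{1}$$

Here $\varepsilon$ is the specific energy, $M$ is the excited fraction of the spectrum, and $C_0\simeq3/2$. Their principal conclusion was that the profile is independent of $N$ at fixed $M$ and $\varepsilon$.

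Christodoulidi and Efthymiopoulos [5] extended the formal construction, tested its convergence numerically, and again found an $N$-independent profile. On the rigorous side, full-dimensional KAM tori are known at fixed $N$ [6]. A convergent algorithm has been applied to elliptic tori of short chains [7], and multi-phase waves have been constructed in infinite lattices [8]. Upper bounds on the spreading of packets hold for long finite times [9], most recently at small total energy uniformly in $N$ [10]. To our knowledge, none of these works proves or disproves (1).

We obtain four results.

1. At small energy, q-tori exist, and a finite recursion gives the leading term of every $\bar E_q$ (Theorem 1).
2. For $q\ll N^{2/3}$ this term has a closed form (Theorem 2). It gives the scaling (1) for $1\ll s\ll N^{2/3}$, with an explicit function of $q/s$ in place of $C_0^{2k}$.
3. For $s\gg N^{2/3}$ the law fails already in the first group, $k=1$ (Theorem 3).
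4. At fixed $M$, the failure persists however the limits $\varepsilon\to0$ and $N\to\infty$ are taken, for every invariant measure near the linear torus (Theorem 4).

The energy threshold in Theorem 1 depends on $N$ and $s$, and we do not estimate it. The constants in Theorems 2–4 are independent of $N$.

Several ingredients are known. The existence part of Theorem 1 applies Pöschel's KAM theorem, as in [11,12], and the order in which modes are excited was found in [4]. The denominators in Theorem 2 are those of the classical perturbation series for the modified Korteweg–de Vries (mKdV) equation [13]. The resonances behind Theorems 3 and 4 are the nontrivial four-phonon collisions of kinetic theory [14], whose effect on random initial data was justified below the kinetic time in [15]. The scale $N^{2/3}$ is also where the superharmonic resonances in q-breather tails [16] begin. What we add is the exact profile of the tori, its range of validity, and an obstruction that applies to all nearby invariant measures.

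Section II treats the tori and their profile, Section III treats the breakdown of the law, and Section IV gives our conclusions. The four theorems are proved in Appendices A–D.

## II. Existence and energy profile of q-tori

### A. The FPU β-model

For $\beta>0$, consider

$$H=\frac12\sum_{m=1}^Ny_m^2+\sum_{m=0}^N\Big(\frac{r_m^2}{2}+\frac{\beta r_m^4}{4}\Big),\qquad r_m=x_{m+1}-x_m,\quad x_0=x_{N+1}=0 .$$

Put $L=N+1$, $h=\pi/L$ and $\Omega_p=2\sin(ph/2)$. In terms of the usual normal coordinates $Q_q$,

$$r_m=\sum_{1\le|p|\le N}\rho_p\,e^{iph(m+1/2)},\qquad \rho_{\pm q}=\frac{\Omega_qQ_q}{\sqrt{2L}} .$$

This extends $r_m$ to a $2L$-periodic sequence. The equations of motion are

$$\ddot\rho_q+\Omega_q^2\rho_q=-\beta\Omega_q^2(r^3)_q,\qquad (r^3)_q=\sum_{p_1+p_2+p_3=q+2L\sigma}(-1)^\sigma\rho_{p_1}\rho_{p_2}\rho_{p_3}, \tag{2}$$

with $\sigma\in\mathbb Z$. The energy of mode $q$ is $E_q=L|z_q|^2$, where $z_q=\rho_q-i\dot\rho_q/\Omega_q$.

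Throughout, $s\le L/4$, and the modes $1,\dots,s$ are called *seeds*. The *linear torus* with seed energies $E_j^0=4La_j^2$ is

$$z_j=2a_je^{i\theta_j}\quad(j\le s),\qquad z_q=0\quad(q>s).$$

We set $E=\sum_jE_j^0$, $\varepsilon=E/L$ and $M=s/L$, and use the conventions $a_{-j}=a_j$, $\theta_{-j}=-\theta_j$. Brackets $\langle\cdot\rangle$ denote the average over $\theta\in\mathbb T^s$. The letters $c,C$ denote positive constants, which are absolute unless stated otherwise.

In Theorems 1–3, $L$ is a prime or a power of two. The frequencies $\Omega_1,\dots,\Omega_N$ are then rationally independent [17].

### B. Sequence of excitations and construction of the tori

Let $n(p)$ be the least odd integer $n\ge1$ with $|p|\le ns$. Thus $n(q)=2k+1$ on the $k$th group in (1). Every term of (2) satisfies

$$n(p_1)+n(p_2)+n(p_3)\ge n(q), \tag{3}$$

because the left side is odd and $q\le\sum|p_i|$. A prime on a sum will mean that the values $n(p_i)$ add up to exactly $n(q)$.

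Define trigonometric polynomials $\rho_q^*(\theta)=\rho^*_{-q}(\theta)$ by $\rho_j^*=2a_j\cos\theta_j$ for the seeds, and by

$$\rho_q^*=\beta\,G_q{\sum_{p_1+p_2+p_3=q+2L\sigma}}'(-1)^\sigma\rho^*_{p_1}\rho^*_{p_2}\rho^*_{p_3}\qquad(q>s). \tag{4}$$

Here $G_q$ multiplies $e^{i\ell\cdot\theta}$ by $\Omega_q^2/((\ell\cdot\Omega)^2-\Omega_q^2)$, with $\Omega=(\Omega_1,\dots,\Omega_s)$. The recursion closes, since $n(p_i)<n(q)$. Put

$$\mathcal E_q=L\sum_{\ell\in\mathbb Z^s}\Big(1+\frac{(\ell\cdot\Omega)^2}{\Omega_q^2}\Big)|\hat\rho_q^*(\ell)|^2 . \tag{5}$$

This is homogeneous of degree $n(q)$ in the seed energies, and $\mathcal E_j=E_j^0$ for $j\le s$.

**Theorem 1.** *Fix $L,s,\beta$ and a compact box $B\subset(0,\infty)^s$. For small $\eta>0$, there is a subset of $\eta^2B$ of relative measure $1-O(\eta^{1/2})$ with the following property. For each $(E_1^0,\dots,E_s^0)$ in it, the chain has an analytic invariant $s$-torus with rationally independent frequencies $\omega=\Omega+O(\eta^2)$, on which*

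$$\bar E_q=\mathcal E_q+O\big(\eta^{2n(q)+1/3}\big),\qquad 1\le q\le N .$$

*The constants depend on $L,s,\beta,B$.*

### C. The exact localization profile

**Theorem 2.** *Let $q>s$, $q^3\le cL^2$ and $n=n(q)=2k+1$. For all seed energies,*

$$\mathcal E_q=\Big(\frac{3\beta L}{2\pi^2}\Big)^{2k}\left\langle\Bigg|\sum_{\substack{p_1+\dots+p_n=q\\ 1\le|p_i|\le s}}\frac{\prod_{i=1}^n\sqrt{E^0_{|p_i|}}\;e^{i\theta_{p_i}}}{(p_1+p_2)(p_2+p_3)\cdots(p_{n-1}+p_n)}\Bigg|^2\right\rangle\Big(1+O\Big(\frac{q^3}{L^2}\Big)\Big). \tag{6}$$

*All factors $p_i+p_{i+1}$ are positive. The constant $c$ and the implied constant are absolute.*

The two simplest cases are as follows, up to the last factor in (6).

*q-Breathers.* For $s=1$ and $q=2k+1$, the sum has one term. It gives $\mathcal E_q=E\,(3\beta EL/8\pi^2)^{2k}$, the law of [1] with the same constant.

*Two-dimensional tori.* For $s=2$, in units of $(3\beta L/2\pi^2)^2$,

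$$\mathcal E_3=\tfrac1{16}(E_1^0)^3+\tfrac94E_1^0(E_2^0)^2,\quad \mathcal E_4=\tfrac{16}{81}(E_1^0)^2E_2^0,\quad \mathcal E_5=\tfrac{25}{324}E_1^0(E_2^0)^2,\quad \mathcal E_6=\tfrac1{256}(E_2^0)^3 .$$

### D. Wide packets

Take equal seed energies $E_j^0=E/s$, and define $\Phi(q)$ by

$$\mathcal E_q=\frac{\varepsilon}{M}\,\lambda^{2k}\,\Phi(q),\qquad \lambda=\frac{3\beta\varepsilon}{8\pi^2M^2}. \tag{7}$$

By Theorem 1, there are true q-tori with $E\to0$ and $E_j^0/E\to1/s$. Along them, $\Phi(q)$ is the limit of $\bar E_q/(\varepsilon\lambda^{2k}/M)$. The law (1) asserts that $\Phi(q)\sim(8C_0/3)^{2k}$.

For $n=2k+1$, let $S(\delta_1,\dots,\delta_n)$ be the average, over all permutations of its arguments, of

$$\prod_{i=1}^{n-1}\Big(1-\frac{\delta_i+\delta_{i+1}}2\Big)^{-1}.$$

**Corollary.** *Fix $k\ge1$ and $0<\delta<2$. Suppose that $s\to\infty$, $s^3/L^2\to0$ and $q/s\to2k+1-\delta$. Then*

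$$\Phi(q)\to F_k(\delta)=(2k+1)\,\delta^{2k}\;\overline{S^2}, \tag{8}$$

*where the bar is the uniform average over the simplex $\delta_i\ge0$, $\sum\delta_i=\delta$. Moreover,*

$$1\le\overline{S^2}\le(1-\delta/2)^{-4},\qquad \overline{S^2}\to e^{2\delta}\quad(k\to\infty).$$

*Proof.* Write $p_i=s(1-\delta_i)$ in (6). Any two of the $p_i$ have a positive sum, so different multisets $\{p_i\}$ give different harmonics. Hence

$$\Phi(q)=(1+o(1))\,s^{-2k}\sum_{p_1+\dots+p_n=q}\mathcal N(p)\,S^2,$$

where $\mathcal N(p)$ is the number of distinct orderings of $p$.

Group the factors in the product defining $S$ by the parity of $i$, and use $\prod(1-u_i)\ge1-\sum u_i$ in each group. This gives $1\le S\le(1-\frac12\sum\delta_i)^{-2}$.

Only $O(s^{2k-1})$ tuples have a repeated or zero entry, and all the others have $\mathcal N=n!$. The sum is therefore a Riemann sum over a simplex of volume $\delta^{2k}/(2k)!$, which gives (8).

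As $k\to\infty$, $\max\delta_i\to0$ in probability on the simplex. Hence $S\to e^\delta$ in probability, and bounded convergence applies. ∎

For $1\ll s\ll N^{2/3}$, this confirms the scaling variable $\beta\varepsilon/M^2$ of [4]. The steps of the profile are not flat, however. The constant $C_0$ is replaced by $3\delta/8$, which decreases from $3/4$ to $0$ across each group.

The first mode outside the packet is exceptional. The single term $(s,1-s,s)$ in (6) gives $\Phi(s+1)\ge cs^2$ whenever $s\ge2$ and $s^3\le cL^2$.

## III. Breakdown of the localization law

### A. Resonances between counter-propagating waves

The estimates of [4] assume that the smallest divisors come from waves travelling in one direction. Consider instead two seeds $j_1,j_2$ travelling one way and a seed $j_3$ travelling the other way. They force the mode $q=j_1+j_2+j_3$, with frequency mismatch

$$\Delta=\Omega_{j_1}+\Omega_{j_2}-\Omega_{j_3}-\Omega_q\approx\frac{h^3}{8}j_1j_2(j_1+j_2)-2hj_3 .$$

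This changes sign at $j_3\sim s^3/N^2$. Such a seed exists once $s\gtrsim N^{2/3}$.

**Theorem 3.** *If $s^3\ge CL^2$, then*

$$\Phi(q)\ge c\,\frac{s^3}{L^2}\qquad\text{for every integer }q\in[\tfrac54s,\tfrac74s].$$

Together with the Corollary, this shows that the exponent $2/3$ is sharp. At fixed $M$ it gives $\Phi(q)\ge cM^3L$, so the profile does depend on $N$. The runs with $s=N/16$ in [4] have $s^3/N^2\le1/16$, and so do not probe this regime.

### B. The thermodynamic limit

Theorem 3 takes $\varepsilon\to0$ before $N\to\infty$. At fixed $\varepsilon$, nonlinear frequency shifts might remove the small divisors and restore (1). The next theorem excludes this.

Let $z^0(\theta)$ be the linear torus with equal seed energies. We say that a probability measure $\mu$ on phase space is *within distance $d$* of it if there is a random pair $(z,\theta)$, with $z$ distributed as $\mu$ and $\theta$ uniform, such that

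$$\mathbb E\sum_q|z_q-z_q^0(\theta)|^2\le d^2\varepsilon .$$

For a torus $z(\theta)$, one may take $d$ to be its relative root-mean-square deformation in the energy norm.

**Theorem 4.** *Fix $0<M_0\le1/4$. There are $c,C>0$, depending only on $M_0$, with the following property. Let $L$ be any integer and $M_0L\le s\le L/4$. Let $\mu$ be an invariant probability measure of the chain within distance $d$ of the linear torus. If*

$$T_*:=\min\{(d+\beta\varepsilon)^{-1/10},\,L\}\ge C,$$

*then*

$$\sum_{5s/4\le q\le7s/4}\int E_q\,d\mu\;\ge\;c\,T_*\,(\beta\varepsilon)^2E . \tag{9}$$

The law (1) would bound the left side by $A(\beta\varepsilon)^2E$, with $A$ depending only on $M$. Whatever the value of $A$, this is impossible once $d$ and $\beta\varepsilon$ are below a threshold independent of $N$, and $N$ is large.

No assumption is made on the dimension, smoothness, stability or frequencies of the invariant set. We do not claim that the exponent $1/10$ is optimal.

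## IV. Conclusions

1) For $N+1$ prime or a power of two, q-tori of every dimension $s\le(N+1)/4$ exist at small energy. The leading terms of their mode energies are given by (4) and (5).

2) For $q\ll N^{2/3}$, these terms have the closed form (6). For $1\ll s\ll N^{2/3}$, they follow the scaling of [4] with the shape function (8).

3) For $s\gg N^{2/3}$, resonances between counter-propagating waves invalidate that scaling.

4) In the thermodynamic limit, no invariant measure near the linear torus has the profile (1). This leaves open weaker forms of localization, and localization over finite times.

## References

[1] S. Flach, M. V. Ivanchenko and O. I. Kanakov, Phys. Rev. Lett. **95**, 064102 (2005); Phys. Rev. E **73**, 036618 (2006).

[2] E. Fermi, J. Pasta and S. Ulam, Los Alamos report LA-1940 (1955).

[3] L. Berchialla, L. Galgani and A. Giorgilli, Discrete Contin. Dyn. Syst. **11**, 855 (2004).

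[4] H. Christodoulidi, C. Efthymiopoulos and T. Bountis, Phys. Rev. E **81**, 016210 (2010); arXiv:0912.1575.

[5] H. Christodoulidi and C. Efthymiopoulos, Physica D **261**, 92 (2013); arXiv:1205.2573.

[6] B. Rink, Commun. Math. Phys. **261**, 613 (2006); A. Henrici and T. Kappeler, Commun. Math. Phys. **278**, 145 (2008).

[7] C. Caracciolo and U. Locatelli, Commun. Nonlinear Sci. Numer. Simul. **97**, 105759 (2021).

[8] T. Kriecherbauer, arXiv:math/0502077.

[9] D. Bambusi and A. Ponno, Commun. Math. Phys. **264**, 539 (2006); D. Bambusi and A. Maspero, arXiv:1407.4315.

[10] D. Bambusi and A. Ponno, arXiv:2609.23119.

[11] J. Pöschel, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **23**, 119 (1996).

[12] S. Kuksin and J. Pöschel, Ann. of Math. **143**, 149 (1996).

[13] R. R. Rosales, Stud. Appl. Math. **59**, 117 (1978).

[14] A. Pereverzev, Phys. Rev. E **68**, 056124 (2003); J. Lukkarinen and H. Spohn, Commun. Pure Appl. Math. **61**, 1753 (2008).

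[15] K. D. Vassilev and B. Wu, arXiv:2605.19308.

[16] T. Penati and S. Flach, Chaos **17**, 023102 (2007); arXiv:nlin/0610006.

[17] P. C. Hemmer, *Dynamic and Stochastic Types of Motion in the Linear Chain*, thesis, Trondheim (1959).

[18] R. P. Bambah and S. Chowla, Proc. Nat. Inst. Sci. India **13**, 101 (1947).

[19] F. B. Weissler, J. Funct. Anal. **37**, 218 (1980).

## Appendix A: Construction of the tori

In this appendix, constants depend on $L,s,\beta,B$.

**Normal form.** The frequencies are rationally independent. Hence an analytic symplectic map, equal to the identity up to cubic terms, transforms $H$ into $\sum E_q+\bar H_4$ plus terms of degree at least six. Here $\bar H_4$ is the phase average of the quartic part of $H$, a quadratic form in the $E_q$.

On the seeds, $r_m=4\sum_j a_j\cos(jh(m+\frac12))\cos\theta_j$. We have

$$\Big\langle\Big(\sum b_j\cos\theta_j\Big)^4\Big\rangle=\tfrac34\Big(\sum b_j^2\Big)^2-\tfrac38\sum b_j^4 .$$

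For $j,j'\le s$, the site average of $\cos^2(jh(m+\frac12))\cos^2(j'h(m+\frac12))$ is $\frac14+\frac18\delta_{jj'}$. Therefore

$$\bar H_4\big|_{\rm seeds}=\frac{3\beta}{16L}\Big[4\Big(\sum_jE_j\Big)^2-\sum_jE_j^2\Big].$$

The matrix in brackets has eigenvalues $4s-1$ and $-1$, so this form is nondegenerate.

**KAM step.** We use the following finite-dimensional case of Theorems A and D of [11].

> Let $\omega(\xi)\in\mathbb R^s$ and $\hat\omega(\xi)$ be fixed affine functions of $\xi\in\mathbb R^s$. Assume that $\omega$ is invertible and that the components of $(\omega(0),\hat\omega(0))$ are rationally independent. For $\xi$ in a box $\Pi$ near $0$, consider
> $$\omega(\xi)\cdot I+\tfrac12\sum_i\hat\omega_i(\xi)|\zeta_i|^2+R(\theta,I,\zeta;\xi),\qquad\zeta_i\in\mathbb R^2,$$
> with $R$ real analytic on $|\mathrm{Im}\,\theta|<1$, $|I|<r_0^2$, $|\zeta|<r_0$. Use the norm $|\theta|+r_0^{-2}|I|+r_0^{-1}|\zeta|$. Let $\epsilon_0$ be the supremum of the Hamiltonian vector field of $R$, plus $\alpha$ times its Lipschitz constant in $\xi$. Suppose $\alpha$ and $\epsilon_0/\alpha$ are small enough. Then, for $\xi$ outside a set of measure $O(\alpha(\operatorname{diam}\Pi)^{s-1})$, there is an invariant torus with Diophantine frequencies $\omega(\xi)+O(\epsilon_0)$. Its embedding is analytic on $|\mathrm{Im}\,\theta|<1/2$, and is $O(\epsilon_0/\alpha)$-close there to $(\theta,0,0)$.

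Write the seed actions as $\xi_j+I_j$, with $\xi_j=E_j^0/\Omega_j$. Choose $r_0=\eta^{3/2}$ and $\alpha=\eta^{5/2}$.

The remainder $R$ consists of a quadratic form in $(I,|\zeta_i|^2)$ and the terms of degree at least six, so $R=O(\eta^6)$. By Cauchy estimates on a slightly larger domain, its vector field is $O(\eta^3)$, with Lipschitz constant $O(\eta)$. Hence $\epsilon_0/\alpha=O(\eta^{1/2})$, and the excluded set has relative measure $O(\eta^{1/2})$.

In the original variables, we obtain a torus with $\omega=\Omega+O(\eta^2)$. On $|\mathrm{Im}\,\theta|<1/2$ it satisfies

$$\rho_j=\rho_j^*+O(\eta^{3/2})\quad(j\le s),\qquad \rho_q=O(\eta)\quad(\text{all }q). \tag{A1}$$

**Divisors.** Put $\Lambda=\log(1/\eta)$. Write $f=\tilde O(\eta^b)$ if $\sum_\ell|\hat f(\ell)|\le C\Lambda^C\eta^b$. This norm is submultiplicative.

By analyticity, we can choose $K=C\Lambda$ so that the harmonics $|\ell|>K$ contribute at most $\eta^{N+4}$ to every $\rho_q$ and $\dot\rho_q$.

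For $q>s$, the number $\ell\cdot\Omega\pm\Omega_q$ is a nonzero algebraic integer of degree at most $L$. Its conjugates have modulus at most $2|\ell|+2$, where $|\ell|=\sum|\ell_j|$. Their product is a nonzero integer, so

$$|\ell\cdot\Omega\pm\Omega_q|\ge(2|\ell|+2)^{-L}.$$

For $|\ell|\le K$ and small $\eta$, it follows that $|\ell\cdot\omega\pm\Omega_q|\ge c\Lambda^{-L}$. In the following form of (2), the multiplier is therefore $O(\Lambda^{2L})$ for $|\ell|\le K$:

$$\hat\rho_q(\ell)=\frac{\beta\Omega_q^2}{(\ell\cdot\omega)^2-\Omega_q^2}\,\widehat{(r^3)_q}(\ell). \tag{A2}$$

**Sizes of the modes.** We show that $\rho_q=\tilde O(\eta^{\min(n(q),b)})$ for every odd $b\le N+2$. For $b=1$ this follows from (A1).

Assume it for $b$. By (3), every term of $(r^3)_q$ satisfies

$$\sum_i\min(n(p_i),b)\ge\min(n(q),b+2).$$

Equation (A2) then gives the claim for $b+2$ when $q>s$. For the seeds there is nothing to prove. Hence $\rho_q=\tilde O(\eta^{n(q)})$ for all $q$.

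**Leading terms.** We prove $\rho_q-\rho_q^*=\tilde O(\eta^{n(q)+1/2})$ by induction on $n(q)$, starting from (A1).

The terms of $(r^3)_q$ outside the primed sum are $\tilde O(\eta^{n(q)+2})$. In the primed sum, replacing each $\rho_{p_i}$ by $\rho^*_{p_i}$ costs $\tilde O(\eta^{n(q)+1/2})$. The resulting polynomial has a fixed finite set of harmonics. On these, the multiplier in (A2) is $\beta G_q+O(\eta^2)$. This completes the induction.

Taking a time derivative costs only one more factor $\Lambda$. Time averages on the torus equal phase averages, so Parseval's identity gives Theorem 1. ∎

## Appendix B: The exact profile

Let $q>s$, $n=n(q)=2k+1$ and $h^2q^3\le c$. For small $c$ we have $ns<3q<L$, so only $\sigma=0$ occurs in (4). We write $\|f\|^2=\langle|f|^2\rangle$.

**Trees.** Iterating (4) expresses $\rho_q^*$ as a sum over planar ternary trees with $n$ leaves. Each leaf carries an index $p_i$ and a sign $\tau_i=\pm1$, where $1\le|p_i|\le s$ and $\sum p_i=q$. It contributes the factor $a_{p_i}e^{i\tau_i\theta_{p_i}}$.

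Consider an internal vertex with $n'$ leaves above it. It contributes the factor $\beta G$, where

$$G=\frac{\Omega_P^2}{\nu^2-\Omega_P^2},\qquad P=\sum p_i,\qquad\nu=\sum\tau_i\Omega_{p_i},$$

and the sums run over those leaves. Since $q>(n-2)s$, we have $(n'-2)s<P\le n's$. Thus $n(P)=n'$ and $P\le q$, and every labelled tree occurs.

Call a vertex *pure* if all its leaves have the same sign, and *mixed* otherwise. Define

$$G^0=\frac{12P}{h^2(P^3-\sum p_i^3)} .$$

**Lemma 1.** *At every vertex, any two leaf indices have a positive sum, and $G^0\ge6/(hP)^2$. At a pure vertex, $G=G^0(1+O(h^2P^2))$. At a mixed vertex, the sums $P_\pm=\sum_{\tau_i=\pm1}p_i$ are nonzero and $|G|\le2P$.*

*Proof.* Any two indices have sum at least $P-(n'-2)s>0$. Hence at most one is negative, and $P^3-\sum p_i^3\le2P^3$.

For $n'=3$, we have the identities

$$P^3-\sum p_i^3=3\prod_{i<i'}(p_i+p_{i'}),\qquad \sum\Omega_{p_i}-\Omega_P=8\prod_{i<i'}\sin\frac{(p_i+p_{i'})h}{4}. \tag{B1}$$

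For $n'\ge5$, we have $\sum|p_i|^3\le\frac5{27}P^3$ and $\sum|p_i|^5\le P^5$, so Taylor's formula applies. In both cases $P^3-\sum p_i^3>0$, and

$$\sum\Omega_{p_i}-\Omega_P=\frac{h^3}{24}\Big(P^3-\sum p_i^3\Big)\big(1+O(h^2P^2)\big).$$

Also $\sum\Omega_{p_i}+\Omega_P=2hP(1+O(h^2P^2))$. This proves the claims about $G^0$ and pure vertices.

At a mixed vertex, suppose that $P_+$ or $P_-$ vanishes. It then involves at least two leaves, which forces $P\le(n'-2)s$, a contradiction.

Since $\sum|p_i|^3\le3P^3$,

$$|\nu-\Omega_P+2hP_-|\le h^3P^3/6\le h,\qquad|\nu+\Omega_P-2hP_+|\le h .$$

The $P_\pm$ are nonzero integers with sum $P$. Hence $|\nu^2-\Omega_P^2|\ge h^2|P_+P_-|\ge h^2P/2$, and $|G|\le2P$. ∎

Let $f_q$ be the sum of the trees with all $\tau_i=+1$, with $G$ replaced by $G^0$ at every vertex. For seeds, put $f_p=a_pe^{i\theta_p}$. All Fourier coefficients of $f_q$ are nonnegative.

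**Lemma 2.**

$$f_q=\Big(\frac{6\beta}{h^2}\Big)^k\sum_{p_1+\dots+p_n=q}\frac{\prod_ia_{p_i}e^{i\theta_{p_i}}}{w_1w_2\cdots w_{n-1}},\qquad w_i=p_i+p_{i+1}. \tag{B2}$$

*Proof.* This is the mKdV series of [13]; we verify it directly. Put $t_i=p_1+\dots+p_i$ and $t_0=0$. Then

$$\sum_{\substack{i<i'\\ i\text{ odd},\ i'\text{ even}}}w_iw_{i'}(t_i+q-t_{i'})=\sum_{i=1}^{n-1}w_it_i(q-t_i)=\sum_{i=1}^nt_{i-1}t_ip_i=\frac13\Big(q^3-\sum p_i^3\Big). \tag{B3}$$

For the first equality, the $w_{i'}$ with even $i'>i$ add up to $q-t_i$, and the $w_i$ with odd $i<i'$ add up to $t_{i'}$. The second follows by summing the successive differences of $t_it_{i+1}(q-t_i)$. The third follows from $3t_{i-1}t_ip_i=t_i^3-t_{i-1}^3-p_i^3$.

Let $\tilde f_q$ be the right side of (B2). Multiply each of its terms by $q^3-\sum p_i^3$, a number that depends only on the harmonic, and apply (B3). The factor $w_iw_{i'}$ cuts the sequence into three blocks of odd length, with totals $q_1,q_2,q_3$. We obtain

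$$\frac{18\beta}{h^2}{\sum}'(q_1+q_3)\tilde f_{q_1}\tilde f_{q_2}\tilde f_{q_3}=\frac{12\beta q}{h^2}{\sum}'\tilde f_{q_1}\tilde f_{q_2}\tilde f_{q_3},$$

where the equality uses symmetry in $q_1,q_2,q_3$. Thus $\tilde f_q$ obeys the recursion that defines $f_q$. ∎

**Separation of the trees.** For a harmonic $\ell$, put $J(\ell)=\sum_jj\ell_j$. A tree has $J=P_+-P_-$, evaluated at its root.

The trees with all signs $+1$, all signs $-1$, and a mixed root have $J=q$, $J=-q$ and $J\ne\pm q$, respectively. The three sums are therefore orthogonal.

By Lemma 1 and $k\le q$, the first two sums equal $f_q$ and $\overline{f_q}$, coefficient by coefficient, up to factors $1+O(h^2q^3)$. Their weight in (5) is $2+O(h^2q^2)$. The weight of the mixed trees is bounded, since $|\nu|\le hns\le3hq$.

**The mixed trees.** Let $\rho^{\rm mix}$ be their sum. In each such tree, the mixed vertices form a subtree containing the root. If this subtree has $b$ vertices, it has at most $8^b$ possible shapes, and it carries $2b+1$ branches, each of a single sign.

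For $\tau\in\{\pm\}^{2b+1}$, define

$$Z_{b,\tau}={\sum_{q_1+\dots+q_{2b+1}=q}}'\ \prod_if_{q_i}^{\tau_i},\qquad f^+=f,\quad f^-=\bar f .$$

For small $c$, replacing $G$ by $G^0$ at all pure vertices costs at most a factor 2. By Lemma 1, the Fourier coefficients of $\rho^{\rm mix}$ are thus bounded in modulus by those of

$$2\sum_{b\ge1}8^b(2\beta q)^b\sum_\tau Z_{b,\tau}. \tag{B4}$$

We claim that $\|Z_{b,\tau}\|\le\|Z_{b,+}\|$, where $+$ denotes the choice of all plus signs. Let $P$ and $n_-$ be the sums of $q_i$ and of $n(q_i)$ over the minus factors. Then $(n_--2)s<P\le n_-s$, and the parity of $n_-$ is fixed by $\tau$. So $P$ determines $n_-$, and the sum at fixed $P$ factorizes:

$$Z_{b,\tau}=\sum_PA_P\overline{B_P},\qquad Z_{b,+}=\sum_PA_PB_P .$$

Here $A_P$ and $B_P$ have nonnegative coefficients. The terms $A_P\overline{B_P}$ are orthogonal, because they have $J=q-2P$. Therefore

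$$\|Z_{b,\tau}\|^2=\sum_P\|A_PB_P\|^2\le\Big\|\sum_PA_PB_P\Big\|^2,$$

which proves the claim.

Next, keep in $f_q$ only those trees that contain one fixed $b$-vertex shape at the root. By positivity and the bound $G^0\ge6/(hq)^2$,

$$\|Z_{b,+}\|\le\Big(\frac{h^2q^2}{6\beta}\Big)^b\|f_q\| .$$

Substituting in (B4) gives

$$\|\rho^{\rm mix}\|\le4\sum_{b\ge1}\Big(\frac{32}{3}h^2q^3\Big)^b\|f_q\|\le Ch^2q^3\|f_q\| .$$

Consequently $\mathcal E_q=4L\|f_q\|^2(1+O(h^2q^3))$. Lemma 2 and $E_j^0=4La_j^2$ now give (6). ∎

## Appendix C: A small divisor for every mode

We use a two-step approximation of the kind introduced by Bambah and Chowla [18]. Recall that $sh\le\pi/4$. We may assume that $s^3h^2$, and hence $s$, is large.

Fix $q\in[5s/4,7s/4]$. For $0\le j,t\le s/8$, put

$$j_{1,2}=\frac{q-j\pm t}{2}\in\Big[\frac s2,\frac{15s}{16}\Big].$$

The mismatch is $\Delta=\Omega_{j_1}+\Omega_{j_2}-\Omega_j-\Omega_q=D(j)-\phi(t)$, where

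$$D(j)=4\sin\frac{(q-j)h}{4}-\Omega_j-\Omega_q,\qquad \phi(t)=8\sin\frac{(q-j)h}{4}\,\sin^2\frac{th}{8}.$$

**Choice of $j$.** We have $-2h\le D'\le-h$. Also $D(0)=8\sin(qh/4)\sin^2(qh/8)$, so

$$3h<c(sh)^3\le D(0)\le\frac{q^3h^3}{32}<\frac{sh}{8}.$$

Let $j$ be the largest integer in $[0,s/8]$ with $D(j)\ge h$. Then $1\le j<s/8-1$ and $h\le D(j)<3h$.

**Choice of $t$.** On $[0,s/8]$,

$$\phi(t)\ge csh^3t^2,\qquad0\le\phi'(t)\le Csh^3t .$$

Since $s^3h^2$ is large, $\phi(t_*)=D(j)$ for some $t_*\le s/16$, and $t_*\le C(sh^2)^{-1/2}$. Choose an integer $t\in(t_*,t_*+2]$ with $t\equiv q-j\pmod2$. Then $j_1,j_2,j$ are distinct seeds, and

$$|\Delta|\le Csh^3(t_*+2)\le Ch^2\sqrt s .$$

**The energy.** Let $a$ be the common seed amplitude. In $\rho_q^*$, the harmonic $e^{i(\theta_{j_1}+\theta_{j_2}-\theta_j)}$ comes only from the six orderings of $(j_1,j_2,j)$. Its coefficient is $6\beta a^3G$, where

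$$|G|=\frac{\Omega_q^2}{|\Delta|\,|2\Omega_q+\Delta|}\ge\frac{c\sqrt s}{h}.$$

Thus $\mathcal E_q\ge36L\beta^2a^6G^2$. In (7), we have $\varepsilon/M=4La^2$ and $\lambda=3\beta a^2/(2h^2s)$. Hence

$$\Phi(q)\ge4h^4s^2G^2\ge c\,s^3h^2 ,$$

which proves Theorem 3. ∎

## Appendix D: The obstruction for invariant measures

In this appendix, constants depend only on $M_0$. Put $\kappa=\beta\varepsilon$, and let $\mathcal T$ be the left side of (9) divided by $E$. We take $T=c_1T_*$, with $c_1$ small. By the hypothesis on $T_*$, we may then assume that $T$ and $s$ are large, $hT\le1/8$, and $d\le1$.

Let $(z,\theta)$ be the random pair from the definition of distance. Evolve $z$ under the nonlinear flow, and put $u=r/\sqrt\varepsilon$. The linear solution starting from $z^0(\theta)$, with the same normalization, is

$$g_m(t)=s^{-1/2}\sum_{1\le|p|\le s}\cos(\theta_p+\Omega_pt)\,e^{iph(m+1/2)} .$$

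**Norms and kernels.** For random $2L$-periodic sequences, define

$$\|X\|_\gamma=\Big(\frac1{2L}\sum_{m=1}^{2L}\mathbb E|X_m|^\gamma\Big)^{1/\gamma},\qquad[X]_m=\sup_{0\le t\le T}|X_m(t)| .$$

Using exponents $\gamma<1$ lets us avoid any assumption on higher moments of $\mu$. For such $\gamma$, the quantity $\|X\|_\gamma^\gamma$ is subadditive. Hölder's inequality holds for all positive exponents, and $\|X\|_\gamma$ increases with $\gamma$.

For a $2\pi$-periodic function $\psi$, let $\mathrm{Op}(\psi)$ multiply $e^{i\xi m}$ by $\psi(\xi)$. If $\|\psi\|_{C^3}\le CT^3$, then

$$|\mathrm{Op}(\psi)X|\le\mathcal K|X|,\qquad(\mathcal KX)_m=CT^3\sum_{m'\in\mathbb Z}(1+|m'|)^{-3}X_{m-m'} .$$

Since $3\cdot\frac25>1$, subadditivity gives

$$\|\mathcal KX\|_\gamma\le CT^3\|X\|_\gamma\qquad(2/5\le\gamma\le1). \tag{D1}$$

Below, $\varpi(\xi)=2\sin(\xi/2)$ is the dispersion relation.

**Comparison with the linear motion.** By invariance of $\mu$, both $\|u(t)\|_2$ and $\|\dot u(t)\|_2$ are bounded by a constant for all $t$. The same holds for $g$. The inequality

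$$[X]^2\le|X(0)|^2+2\int_0^T|X||\dot X|\,dt$$

therefore gives $\|[u]\|_2+\|[g]\|_2\le CT^{1/2}$.

Let $u^{\rm lin}$ be the linear solution with the initial data of $u$. Conservation of the linear energy and the same inequality give $\|[u^{\rm lin}-g]\|_2\le CT^{1/2}d$.

Duhamel's formula reads

$$u(t)=u^{\rm lin}(t)-\kappa\int_0^t\mathrm{Op}\big(\varpi\sin((t-t')\varpi)\big)u^3(t')\,dt' .$$

The symbol is smooth and $2\pi$-periodic, with $C^3$ norm at most $CT^3$. Since $\|[u]^3\|_{2/3}\le CT^{3/2}$, (D1) yields

$$\|[u-g]\|_{2/3}\le CT^{11/2}(d+\kappa).$$

Now $[u^3-g^3]\le2[u-g]([u]^2+[g]^2)$. Hölder's inequality, with $\frac52=\frac32+1$, gives

$$\|[u^3-g^3]\|_{2/5}\le CT^{13/2}(d+\kappa). \tag{D2}$$

**Filtering the first group.** Choose a smooth periodic function $0\le\chi\le1$ with $\|\chi\|_{C^3}\le C$. We take it to be supported in $(1.25sh,1.75sh)$ modulo $2\pi$, and equal to $1$ on $[1.3sh,1.7sh]$. Define

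$$W_m(t)=\varepsilon^{-1/2}\sum_{q=1}^N\chi(qh)\,\Omega_q^{-1}e^{-i\Omega_qt}z_q(t)\,e^{iqh(m+1/2)} .$$

By Parseval's identity and invariance, $\|W(t)\|_2^2\le C\mathcal T$ for all $t$.

Equation (2) is equivalent to $\dot z_q=i\Omega_qz_q+i\beta\Omega_q(r^3)_q$. Hence $\dot W=i\kappa\,\mathrm{Op}(\chi e^{-it\varpi})u^3$, where $\varpi$ is evaluated on $(0,\pi)$. Put

$$Y=\int_0^T\mathrm{Op}(\chi e^{-it\varpi})\,g^3(t)\,dt .$$

Then $|W(T)-W(0)-i\kappa Y|\le\kappa T\,\mathcal K[u^3-g^3]$. By (D1) and (D2),

$$\|Y\|_{2/5}\le C\kappa^{-1}\mathcal T^{1/2}+CT^{21/2}(d+\kappa). \tag{D3}$$

**Counting resonant triples.** Take integers

$$j_1\in[0.6s,0.7s],\qquad j_2\in[0.8s,0.9s],\qquad1\le j_3\le s/10 .$$

Set

$$q_\pm=j_1+j_2\pm j_3,\qquad\Delta_\pm=\Omega_{j_1}+\Omega_{j_2}-\Omega_{j_3}-\Omega_{q_\pm}.$$

The product formula (B1) gives $\Delta_-\ge c$.

Regard $\Delta_+$ as a function of a real variable $j_3\in[0,s/10]$. Its derivative lies in $[-2h,-h]$. At $j_3=0$, (B1) gives

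$$c\le\Delta_+\le\frac{j_1j_2(j_1+j_2)h^3}{8}\le0.08\,sh .$$

For large $T$, the condition $0\le\Delta_+\le1/T$ therefore holds on an interval of length at least $1/(2hT)\ge4$. This interval contains at least $1/(4hT)$ positive integers.

There are at least $cs^2$ pairs $(j_1,j_2)$. Thus the set $\mathcal R$ of triples with $0\le\Delta_+\le1/T$ satisfies

$$|\mathcal R|\ge\frac{cs^2}{hT}\ge\frac{cs^3}{T}.$$

**Lower bound for $Y$.** Among the wave numbers $\pm j_1\pm j_2\pm j_3$, only $q_+$ and $q_-$ pass the filter, and $\chi=1$ at both. So the coefficient of $e^{i(\theta_{j_1}+\theta_{j_2}-\theta_{j_3})}$ in $Y_m$ is

$$\frac34\,s^{-3/2}\sum_\pm e^{iq_\pm h(m+1/2)}\int_0^Te^{i\Delta_\pm t}\,dt .$$

On $\mathcal R$, the integral containing $\Delta_+$ has modulus at least $T/2$, while the other is bounded by a constant. For large $T$, the coefficient thus has modulus at least $s^{-3/2}T/4$. Distinct triples give distinct harmonics, so

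$$\langle|Y_m|^2\rangle\ge\frac{|\mathcal R|T^2}{16s^3}\ge cT\qquad\text{for every }m .$$

The function $Y_m$ contains only harmonics with $|\ell|\le3$. For such polynomials, hypercontractivity of the Poisson semigroup [19] gives, in every dimension,

$$\|Y_m\|_{L^4(\mathbb T^s)}\le3^{3/2}\|Y_m\|_{L^2(\mathbb T^s)} .$$

Combining this with Hölder's inequality $\|Y_m\|_{L^2}\le\|Y_m\|_{L^{2/5}}^{1/9}\|Y_m\|_{L^4}^{8/9}$, we obtain

$$\|Y\|_{2/5}\ge cT^{1/2}. \tag{D4}$$

**Conclusion.** Our choice of $T$ gives $T^{10}(d+\kappa)\le c_1^{10}$. For small $c_1$, the last term of (D3) is therefore at most half the right side of (D4). It follows that $\mathcal T\ge c\kappa^2T$, which is (9). ∎
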